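\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A note on the comparison of weak and strong moments\\ with constant one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the mean zero laws for which the $p$-th moment of every supremum of linear forms in i.i.d.\ variables exceeds its mean by at most a constant times the weak $p$-th moment. This answers a question of Lata{\l}a and Strzelecka in the i.i.d.\ case. The criterion reaches beyond dimension-free concentration: a symmetric Weibull law satisfies it exactly when its shape parameter is at least $1/2$.
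\end{abstract}

\section{Introduction}\label{sec:intro}

One of the main uses of concentration of measure is to estimate moments of norms of random vectors. In this note $X,X_1,X_2,\ldots$ denote non-degenerate real random variables with mean zero and with finite moments of all orders, and $\|\xi\|_p=(\E|\xi|^p)^{1/p}$. For a non-empty bounded set $T\subset\R^n$ we put
\[
 Z_T=\sup_{t\in T}\Big|\sum_{i=1}^n t_iX_i\Big|,\qquad
 \sigma_p(T)=\sup_{t\in T}\Big\|\sum_{i=1}^n t_iX_i\Big\|_p .
\]
Every norm of $(X_1,\ldots,X_n)$ is of the form $Z_T$. The \emph{strong moment} $\|Z_T\|_p$ dominates both the mean $\E Z_T$ and the \emph{weak moment} $\sigma_p(T)$. For Gaussian variables, concentration gives the reverse estimate
\begin{equation}\label{one}
 \|Z_T\|_p\leq \E Z_T+C\sigma_p(T),\qquad p\geq1 .
\end{equation}
The coefficient of the mean equals one, so \eqref{one} identifies $\|Z_T\|_p$ asymptotically as soon as the weak moment is of smaller order. Lata{\l}a and Wojtaszczyk \cite{LW} derived such estimates from Maurey's infimum convolution inequality \cite{M}, in particular for products of symmetric log-concave measures.

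If a larger coefficient is allowed, the case of independent variables is well understood.

\begin{definition}
A variable $X$ is \emph{$\alpha$-regular} if $\|X\|_{2p}\leq\alpha\|X\|_p$ for all $p\geq1$.
\end{definition}

\noindent Lata{\l}a and Strzelecka \cite[Theorem 1.1]{LS} proved that for independent $\alpha$-regular $X_1,\ldots,X_n$ and all $T$,
\begin{equation}\label{LS}
 \|Z_T\|_p\leq C_0\big(\E Z_T+\sigma_p(T)\big),\qquad p\geq 1,
\end{equation}
where $C_0\geq1$ depends only on $\alpha$. They also showed that regularity is necessary in the i.i.d.\ case, and they asked for which vectors the comparison holds with constant one at the first moment. Strzelecka, Strzelecki and Tkocz \cite{SST} gave a partial answer. They proved \eqref{one} for independent symmetric variables with log-concave tails, and they constructed a regular law for which it fails.

The proofs in \cite{LW,SST} bound the central moment $\|Z_T-\E Z_T\|_p$, and this limits their scope. Feldheim, Marsiglietti, Nayar and Wang \cite{FMNW}, extending work of Bobkov and G\"otze \cite{BG}, showed that a symmetric law $\mu$ satisfies the convex infimum convolution inequality with a quadratic-linear cost if and only if
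\begin{equation}\label{shift}
 \mu[x+h,\infty)\leq\lambda\,\mu[x,\infty),\qquad x\geq0,
\end{equation}
for some $h>0$ and $\lambda<1$. General costs were treated in \cite{GRSST}. Condition \eqref{shift} excludes all tails heavier than exponential. Indeed, for the Weibull tail $\exp(-x^r)$ with $r<1$ the variance of $\max_{i\leq n}|X_i|$ tends to infinity with $n$, while the weak moments stay fixed.

Our purpose is to find all the laws for which \eqref{one} holds with i.i.d.\ coordinates. The answer resembles \eqref{shift}, but the step is allowed to grow with $x$. We express it through the quantiles
\[
 U_\pm(s)=\inf\{x\geq0:\ \PP(\pm X>x)\leq e^{-s}\},\qquad V(s)=U_+(s)+U_-(s),\qquad s\in\R .
\]
These functions are non-decreasing and vanish for $s\leq 0$. By Markov's inequality,
\begin{equation}\label{markov}
 V(s)\leq 2e^{s/p}\|X\|_p,\qquad p\geq1 .
\end{equation}

\begin{definition}
Let $K,L\geq1$ and $\e\in[0,1]$. We write $X\in\V(K,L,\e)$ if for all $s\geq0$ and $1\leq y\leq p$, with $W=L\|X\|_p+\e V(s)$, we have
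\begin{align}
 V(s+y)-V(s)&\leq K\Big(W+\frac yp\,V(s)\Big),\label{A}\\
 V(s+1)-V(s)&\leq K\Big(W+\sqrt{WV(s)/p}\,\Big).\label{B}
\end{align}
We put $\V(K)=\V(K,1,0)$. In this class simply $W=\|X\|_p$.
\end{definition}

\noindent The case $s=0$ implies both inequalities for $s<0$. For a symmetric $X\in\V(K)$, condition \eqref{B} with $p=1$ says roughly that \eqref{shift} holds with a step of order $1+\sqrt x$.

For independent copies $X_1,X_2,\ldots$ of $X$ let
\[
 R_n=\max_{i\leq n}X_i-\min_{i\leq n}X_i,\qquad M_n=\max_{i\leq n}|X_i| .
\]
Our main theorem reads as follows.

\begin{thm}\label{main}
For independent copies of $X$ the following are equivalent.
\begin{itemize}
\item[(a)] $X$ is $\alpha$-regular and belongs to $\V(K)$, for some $\alpha$ and $K$.
\item[(b)] There is $C$ such that \eqref{one} holds for all $n$, $T$ and $p\geq1$.
\item[(c)] There is $C$ such that $\|R_n\|_p\leq\E R_n+C\|X\|_p$ for all $n\geq2$ and $p\geq1$.
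\end{itemize}
Moreover, the constants in each condition depend only on those in any other one, and \eqref{one} holds for all independent variables which satisfy (a) with common $\alpha$ and $K$. If $X$ is symmetric, $R_n$ can be replaced by $M_n$ in (c).
\end{thm}

\noindent Consequently, \eqref{one} holds uniformly over all independent vectors with marginals in a given family of laws if and only if (a) holds uniformly in that family. For symmetric log-concave tails the quantile function of $|X|$ is concave, so $V(s+y)-V(s)\leq V(y+\ln2)\leq 4e\|X\|_y$ for $y\geq 1$. Such variables are regular with an absolute constant, and we recover the result of \cite{SST} on \eqref{one}.

The range $R_n$ remains the worst case when the coefficient of the mean is slightly larger than one.

\begin{thm}\label{trade}
Let $X$ be $\alpha$-regular, $\e\in[0,1]$ and $L\geq1$. Suppose that
\begin{equation}\label{range}
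 \|R_n\|_p\leq(1+\e)\E R_n+L\|X\|_p,\qquad n\geq2,\ p\geq1 .
\end{equation}
Then for all $n$, $T$ and $p\geq 1$ we have $\|Z_T\|_p\leq(1+C\e)\E Z_T+CL\sigma_p(T)$, where $C$ depends only on $\alpha$.
\end{thm}

\noindent For tails heavier than exponential these statements become explicit.

\begin{cor}\label{logconvex}
Let $X$ be symmetric and $\alpha$-regular with $\PP(|X|>x)=e^{-N(x)}$ for $x\geq 0$, where $N$ is continuous and concave and $N(0)=0$. Then (b) holds if and only if
\[
 \liminf_{x\to\infty}\sqrt x\,N'(x)>0,
\]
where $N'$ is the right derivative.
\end{cor}

\begin{cor}\label{weibull}
Let $r>0$ and let $X$ be symmetric, with $|X|$ distributed either as $\xi^{1/r}$ or as $\lceil\xi\rceil^{1/r}$, where $\xi$ is standard exponential. Then (b) holds if and only if $r\geq1/2$. For $r<1/2$, the smallest $L$ such that
\[
 \|Z_T\|_p\leq(1+\e)\E Z_T+L\sigma_p(T)\qquad\text{for all }n,\ T,\ p\geq1
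\]
is of order $\e^{1-1/(2r)}$ as $\e\to0$, up to constants depending on $r$.
\end{cor}

\noindent Thus \eqref{one} can hold for tails as heavy as $e^{-\sqrt x}$, and for laws whose support has unbounded gaps.

The method comes from \cite{FMNW}. There a tail shift gives a Hardy inequality for a discrete gradient, and convexity turns this gradient into a gain in the infimum convolution. We run this argument on the scale of quantiles, where it applies to every regular law at the price of a cost depending on the starting point (Lemma \ref{tau}). Such costs belong to the general framework of \cite{GRST}. Steps shrinking with $x$ were used in \cite{ASt}, and weighted inequalities for smooth functions of heavy-tailed variables in \cite{BL}. The new point is that, for a norm, the position-dependent part of the cost is controlled by the mean of that norm. Apart from the standard symmetrization and contraction inequalities, the only result we use without proof is \eqref{LS}.

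Bounds for unbounded variables with coefficient $1$ or $1+\e$ are also available from \cite{Ad,HT}. Their remainders involve the largest summand or a power of $\ln n$, and so are not weak moments. We do not treat dependent coordinates. For the log-concave case of that problem see the recent preprint \cite{Z}.

Section \ref{sec2} contains the proofs of both theorems. The corollaries are derived in Section \ref{sec3}.

\section{Proof of Theorems \ref{main} and \ref{trade}}\label{sec2}

Let $X$ be $\alpha$-regular. We realize it on the following space $\Omega$. Its points are the pairs $(\pm,s)$ with $U_\pm(s)>0$, each of these two half-lines carrying the measure $e^{-s}\dd s$, and one more point $o$ of mass $\PP(X=0)$. We put $X(\pm,s)=\pm U_\pm(s)$ and $X(o)=0$. For $x\geq0$ we have $U_\pm(s)>x$ if and only if $e^{-s}<\PP(\pm X>x)$. Hence $\Omega$ is a probability space and $X$ has the required law.

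Let $I=[0,1]\cup\{2,3,\ldots\}$. For $\omega=(\pm,s)$ and $y\in I$ define
\[
 \delta(\omega,y)=\begin{cases}\sqrt y\,\big(U_\pm(s)-U_\pm(s-1)\big)& y\in[0,1],\\ U_\pm(s)-U_\pm(s-y)& y=2,3,\ldots,\end{cases}
\]
and let $\delta(o,y)=0$. This is the length of a move towards the origin, for which we shall pay $\kappa y$, where $\kappa=1/(280\alpha^2)$. Accordingly, we set
\[
 \Lambda(\omega,\theta)=\sup_{y\in I}\{|\theta|\delta(\omega,y)-\kappa y\},\qquad
 c(\omega,z)=\sup_{\theta\in\R}\{\theta z-\Lambda(\omega,\theta)\}.
\]
The function $c(\omega,\cdot)$ is convex and non-negative, it is infinite for $|z|>|X(\omega)|$, and
\begin{equation}\label{cost}
 c(\omega,\pm\delta(\omega,y))\leq\kappa y,\qquad y\in I .
\end{equation}
For a convex Lipschitz $f\colon\R\to\R$ put $Qf(\omega)=\inf_z\{f(X(\omega)-z)+c(\omega,z)\}$. Note that $Qf\leq f(X)$.

\begin{lem}\label{tau}
For every convex Lipschitz function $f$ we have $\E e^{Qf}\leq e^{\E f(X)}$.
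\end{lem}

\begin{proof}
Adding a constant, we may assume that $f(0)=0$. Write $f_\pm=\max\{\pm f,0\}$.

\textit{Step 1.} We first work on the half-line $\{X>0\}$. The function $F(s)=f_+(U_+(s))$ is non-decreasing and vanishes for $s\leq0$. Define
\[
 g(s)=\min_{k=0,1,2,\ldots}\{F(s-k)+2\kappa k\},\qquad (Dg)(s)=g(s)-g(s-1).
\]
Then $g$ is non-decreasing, $0\leq g\leq F$ and $0\leq Dg\leq2\kappa$. We claim that at $\omega=(+,s)$
\begin{equation}\label{gain}
 Qf(\omega)\leq g(s)-\frac{(Dg)(s)^2}{4\kappa}.
\end{equation}
By \eqref{cost} and the convexity of $f$, for integers $k\geq1$ and for $a\in[0,1]$,
\[
 Qf(\omega)\leq F(s-k)+\kappa k,\qquad Qf(\omega)\leq(1-a)F(s)+aF(s-1)+\kappa a^2 .
\]
If $g(s)<F(s)$, the minimum defining $g(s)$ is attained at some $k\geq1$, and so $Qf(\omega)\leq g(s)-\kappa$. If $g(s-1)<F(s-1)$, then $g(s-1)=F(s-1-k)+2\kappa k$ for some $k\geq1$, and so
\[
 Qf(\omega)\leq F(s-1-k)+\kappa(k+1)\leq g(s)-(Dg)(s).
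\]
In both cases \eqref{gain} follows from $Dg\leq2\kappa$. In the remaining case $g=F$ at $s$ and at $s-1$, and we take $a=(Dg)(s)/(2\kappa)$.

\textit{Step 2.} Integrals in this step are taken with respect to $e^{-s}\dd s$ on $(0,\infty)$. Let $\psi=e^{g/2}-e^{-g/2}$, as in \cite{FMNW}. This function is square integrable because $g(s)\leq2\kappa(s+1)$ for $s>0$. Since $\psi$ vanishes for $s\leq0$, we have $\int\psi(s-1)^2=e^{-1}\int\psi^2$. The triangle inequality and the mean value theorem now give
\[
 \int\psi^2\leq(1-e^{-1/2})^{-2}\int(D\psi)^2\leq7\int e^g(Dg)^2 .
\]
We combine this with \eqref{gain} and with the elementary bounds $e^{-u}\leq1-u/2$ for $u\in[0,1]$, $e^g-1\leq g+\psi^2$ and $\psi\geq g$. As $g$ and $Dg$ vanish wherever $F$ does, we obtain
\begin{align*}
 \E(e^{Qf}-1)\1_{\{X>0,\,f(X)>0\}}&\leq\int\Big(e^g-1-\frac{e^g(Dg)^2}{8\kappa}\Big)\\
 &\leq\int g-\Big(\frac1{56\kappa}-1\Big)\int\psi^2\leq\int g-4\alpha^2\Big(\int g\Big)^2 .
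\end{align*}
The same argument applies on $\{X<0\}$, with $F(s)=f_+(-U_-(s))$. Let $\gamma$ be the sum of the two integrals $\int g$, and let $b=\E f_+(X)$. Then $0\leq\gamma\leq b$ and
\begin{equation}\label{pos}
 \E(e^{Qf}-1)\1_{\{f(X)>0\}}\leq\gamma-2\alpha^2\gamma^2 .
\end{equation}

\textit{Step 3.} Choose $a\in\R$ such that $f(x)\geq ax$ for all $x$. Since $X$ has mean zero, $\E f(X)\geq0$ and $b\geq|a|\|X\|_1/2$. Therefore
\[
 \E f_-(X)^2\leq a^2\|X\|_2^2\leq4\alpha^2b^2 .
\]
Let $\lambda=\gamma/b\in[0,1]$, with $\lambda=0$ if $b=0$. For $u\geq0$ we have $e^{-u}-1\leq-\lambda u+\lambda^2u^2/2$. Hence
\[
 \E(e^{Qf}-1)\1_{\{f(X)\leq0\}}\leq-\lambda\E f_-(X)+2\alpha^2\gamma^2 .
\]
Adding \eqref{pos} gives $\E e^{Qf}\leq1+\lambda\E f(X)\leq e^{\E f(X)}$.
\end{proof}

From now on, independent $\alpha$-regular variables $X_1,\ldots,X_n$ are realized on the product of the corresponding spaces $\Omega_i$. Objects attached to $X_i$ carry the index $i$.

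\begin{lem}\label{tensor}
Let $T$ be finite, and choose measurably $t(\omega)\in T\cup(-T)$ with $Z_T=\sum_it_i(\omega)X_i$. Then for $\theta>0$,
\[
 \E\exp\Big(\theta Z_T-\sum_{i=1}^n\Lambda_i(\omega_i,\theta t_i(\omega))\Big)\leq e^{\theta\E Z_T}.
\]
\end{lem}

\begin{proof}
This is the usual tensorization argument, cf.\ \cite{M,GRST}. Write $\mathbf X=(X_1,\ldots,X_n)$. For a convex Lipschitz $f$ on $\R^n$ put $Qf=\inf_z\{f(\mathbf X-z)+\sum_ic_i(\omega_i,z_i)\}$. We prove by induction that $\E e^{Qf}\leq e^{\E f(\mathbf X)}$, the case $n=1$ being Lemma \ref{tau}. For fixed $\omega_n$ the function
\[
 h(x')=\inf_{z\in\R}\{f(x',X_n(\omega_n)-z)+c_n(\omega_n,z)\},\qquad x'\in\R^{n-1},
\]
is convex and Lipschitz. Let $\E'$ denote integration over the first $n-1$ coordinates, let $\mathbf X'=(X_1,\ldots,X_{n-1})$, and put $\bar f(x)=\E'f(\mathbf X',x)$. The induction hypothesis gives
\[
 \E'e^{Qf}\leq\exp\big(\E'h(\mathbf X')\big)\leq\exp\big(Q_n\bar f(\omega_n)\big).
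\]
Lemma \ref{tau} applied to $\bar f$ completes the induction.

Now take $f(x)=\theta\max_{t\in T}|\langle t,x\rangle|$. Then $f(\mathbf X-z)\geq\theta Z_T-\theta\langle t(\omega),z\rangle$, and $\theta t_iz_i-c_i(\omega_i,z_i)\leq\Lambda_i(\omega_i,\theta t_i)$. Thus $Qf\geq\theta Z_T-\sum_i\Lambda_i(\omega_i,\theta t_i(\omega))$.
\end{proof}

Let $\eta_1,\eta_2,\ldots$ be independent symmetric signs, independent of everything else. We recall two standard facts \cite[Lemma 6.3 and Theorem 4.4]{LT}. By symmetrization, replacing $X_i$ with $\eta_iX_i$ changes $\|Z_T\|_p$ by a factor of at most $2$ in either direction. By the contraction principle, $\|\sup_{t\in T}|\sum_i\eta_it_ia_i|\|_p$ is non-decreasing in each $|a_i|$.

For $u\geq0$ we write
\[
 b(u)=\min\{1,\sqrt u\},\qquad G_i(u)=b(u)\|X_i\|_{\max\{u,1\}} .
\]
The next lemma collects two estimates of a familiar type, cf.\ \cite{H,GK,LS}. We include the short proofs.

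\begin{lem}\label{linear}
Let $X_1,\ldots,X_n$ be independent and $\alpha$-regular, and let $S=\sum_it_iX_i$.
\begin{itemize}
\item[(i)] There is $\beta=\beta(\alpha)\geq1$ such that $\|S\|_{2p}\leq\beta\|S\|_p$ for all $p\geq1$.
\item[(ii)] If $q\geq2$, $p_i\geq0$ and $\sum_ip_i\leq q$, then $\sum_i|t_i|G_i(p_i)\leq2e\alpha^2\|S\|_q$.
\end{itemize}
\end{lem}

\begin{proof}
By symmetrization we may assume that the $X_i$ are symmetric and $t_i\geq0$, provided that we prove (ii) with the constant $e\alpha^2$.

(i) For an integer $k\geq1$,
\[
 \E S^{2k}=(2k)!\sum_{j_1+\dots+j_n=k}\ \prod_i\frac{t_i^{2j_i}\,\E X_i^{2j_i}}{(2j_i)!}.
\]
Each multi-index $j$ with sum $2k$ can be written as $j'+j''$, where $j'$ and $j''$ have sum $k$ and $|j_i'-j_i''|\leq1$. If $j_i\geq2$, then $j_i',j_i''\geq j_i/4$. So in all cases $\E X_i^{2j_i}\leq\alpha^{4j_i}\E X_i^{2j_i'}\,\E X_i^{2j_i''}$. Also $(2j_i)!\geq(2j_i')!(2j_i'')!$, and the pair $(j',j'')$ determines $j$. Hence
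\[
 \E S^{4k}\leq\binom{4k}{2k}\alpha^{8k}(\E S^{2k})^2,
\]
which gives $\|S\|_{4k}\leq2\alpha^2\|S\|_{2k}$. Applying this twice we get (i) for $p\geq2$. The range $p\in[1,2]$ follows from $\|S\|_2\leq\|S\|_1^{1/3}\|S\|_4^{2/3}$.

(ii) Define the probability densities
\[
 \rho_i=1+\sqrt{p_i}\sgn X_i\quad\text{if }p_i\leq1,\qquad
 \rho_i=(1+\sgn X_i)\frac{|X_i|^{p_i}}{\E|X_i|^{p_i}}\quad\text{if }p_i>1 .
\]
They satisfy $\E\rho_iX_i\geq G_i(p_i)$ and $\E\rho_i^2\leq(e\alpha^2)^{p_i}$. For $\rho=\prod_i\rho_i$, H\"older's inequality gives $\|\rho\|_{q/(q-1)}\leq(\E\rho^2)^{1/q}\leq e\alpha^2$. Therefore $\sum_it_iG_i(p_i)\leq\E\rho S\leq e\alpha^2\|S\|_q$.
\end{proof}

The class $\V(K,L,\e)$ enters only through the following bound on the moves. Put $v(\pm,s)=V(s-1)$ and $v(o)=0$.

\begin{lem}\label{moves}
Let $X\in\V(K,L,\e)$ and $y\in I$. Then for every $u>0$ with $u\geq y$,
\begin{equation}\label{m1}
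 \delta(\omega,y)\leq2K\Big(LG(u)+\Big(\e+\frac yu\Big)b(u)v(\omega)\Big).
\end{equation}
Moreover,
\begin{equation}\label{m2}
 \delta(\omega,y)\leq3Kb(y)\big(L\|X\|_1+v(\omega)\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\omega=(\pm,s)$. The increments of $U_\pm$ are bounded by those of $V$. For $y\geq1$, inequality \eqref{m1} follows from \eqref{A} at the point $s-y$ with $p=u$, because $V(s-y)\leq v$. For $y\leq1\leq u$ we use \eqref{B} at $s-1$. With $W=L\|X\|_u+\e v$ it gives
\[
 \delta(\omega,y)\leq K\big(W+\sqrt{W\cdot yv/u}\,\big)\leq2K(W+yv/u).
\]
For $y\leq u\leq1$ we write $\delta(\omega,y)=\sqrt u\,\delta(\omega,y/u)$ and apply the previous case with $(y/u,1)$ in place of $(y,u)$. Finally, $\delta(\omega,y)\leq b(y)V(s)$, and \eqref{A} with $y=p=1$ gives $V(s)\leq v+K(L\|X\|_1+2v)$. This proves \eqref{m2}.
\end{proof}

We can now prove sufficiency.

\begin{prop}\label{suff}
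Let $X_1,\ldots,X_n\in\V(K,L,\e)$ be independent and $\alpha$-regular. Then for all $T$ and $p\geq1$,
\[
 \|Z_T\|_p\leq(1+C\e)\E Z_T+CL\sigma_p(T),
\]
where $C$ depends only on $\alpha$ and $K$.
\end{prop}

\begin{proof}
By monotone convergence we may assume that $T$ is finite. Write $Z=Z_T$, $\sigma_u=\sigma_u(T)$ and $m=\E Z$. We may assume $m>0$. Put
\[
 C_1=2e\alpha^2,\qquad A=32e^3C_0^2,\qquad q=2^{j_0}p,
\]
where $j_0$ is the least integer with $2^{j_0}\geq3K(C_1+A)/\kappa$. Then $q\geq2p$, and $\sigma_q\leq\beta^{j_0}\sigma_p$ by Lemma \ref{linear}(i). So it is enough to prove the assertion with $\sigma_q$ in place of $\sigma_p$. If $L\sigma_q>m$, it follows at once from \eqref{LS}. Assume therefore that $L\sigma_q\leq m$, and define
\[
 J(\omega)=\max_{t\in T}\ \sup\Big\{\sum_i|t_i|b_iv_i(\omega_i):\ 0\leq b_i\leq1,\ \sum_ib_i^2\leq q\Big\}.
\]

\textit{Step 1.} We estimate $Z$ on the event $\{J\leq Am\}$. Fix $\omega$ in this event and $t\in T\cup(-T)$. For $y\in I^n$ write $\bar y=\sum_iy_i$ and $\Sigma(y)=\sum_i|t_i|\delta_i(\omega_i,y_i)$.

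If $0<\bar y\leq q$, apply \eqref{m1} with $u=p_i=y_iq/\bar y$ for each $i$ with $y_i>0$. Since $\sum_ib(p_i)^2\leq\sum_ip_i=q$, Lemma \ref{linear}(ii) and the definition of $J$ yield
\[
 \Sigma(y)\leq2K\Big(C_1L\sigma_q+\e Am+\frac{\bar y}qAm\Big).
\]
If $\bar y>q$, the numbers $b_i=b(y_i)\sqrt{q/\bar y}$ are admissible in the definition of $J$, and $b_i\|X_i\|_1=G_i(b_i^2)$. So \eqref{m2} and Lemma \ref{linear}(ii) yield
\[
 \Sigma(y)\leq3K\sqrt{\bar y/q}\,(C_1L\sigma_q+J)\leq3K(C_1+A)\frac{\bar y}q\,m .
\]
Take $\theta=p/m$. By the choice of $q$, in both cases the term proportional to $\bar y$, once multiplied by $\theta$, is at most $\kappa\bar y$. Hence
\[
 \sum_i\Lambda_i(\omega_i,\theta t_i)=\sup_{y\in I^n}\{\theta\Sigma(y)-\kappa\bar y\}\leq p\tau,\qquad\text{where}\quad
 \tau=2K\Big(\frac{C_1L\sigma_q}m+A\e\Big).
\]
Since $Z^p\leq m^pe^{\theta(Z-m)}$, Lemma \ref{tensor} gives
\begin{equation}\label{good}
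 \E Z^p\1_{\{J\leq Am\}}\leq m^pe^{p\tau}.
\end{equation}

\textit{Step 2.} We show that
\begin{equation}\label{J}
 \|J\|_\ell\leq8e\|Z\|_\ell,\qquad \ell\geq q .
\end{equation}
Lemma \ref{linear}(ii), applied to the signs $\eta_i$ with $\omega$ fixed, gives
\[
 \|J\|_\ell\leq2e\Big\|\max_{t\in T}\Big|\sum_i\eta_it_iv_i\Big|\Big\|_\ell .
\]
Let $\xi_i$ be independent standard exponential variables. As $2e^{-s-1}\leq e^{-s}$, the variable $v_i$ is stochastically dominated by $V_i(\xi_i)=U_{i,+}(\xi_i)+U_{i,-}(\xi_i)$. The two summands are distributed as the positive and the negative part of $X_i$, so each of them is stochastically dominated by $|X_i|$. The contraction principle and the triangle inequality bound the last norm by $2\|\max_{t\in T}|\sum_i\eta_it_iX_i|\|_\ell$. By symmetrization this is at most $4\|Z\|_\ell$, which proves \eqref{J}.

\textit{Step 3.} We turn to the event $\{J>Am\}$. Let $\ell=2^jq$ with an integer $j\geq0$, and suppose that $\sigma_\ell\leq m$. This is true for $j=0$. By \eqref{LS} and \eqref{J} we have $\|Z\|_\ell\leq2C_0m$ and $\|J\|_\ell\leq16eC_0m$. Since $\ell-p\geq\ell/2\geq p$, H\"older's inequality gives
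\[
 \E Z^p\1_{\{J>Am\}}\leq\E Z^p\Big(\frac J{Am}\Big)^{\ell-p}\leq(2C_0m)^p(2e^2C_0)^{-(\ell-p)}\leq m^pe^{-\ell}\leq m^p\exp(-2^j).
\]
If $\sigma_{2^jq}\leq m$ for every $j$, the left-hand side vanishes. Otherwise take the largest such $j$. Then $m<\beta^{j+1}\sigma_q$ by Lemma \ref{linear}(i). With $C_2=\sup_{j\geq0}\beta^{j+1}\exp(-2^j)$ we get, in either case,
\begin{equation}\label{bad}
 \E Z^p\1_{\{J>Am\}}\leq m^p\,C_2\sigma_q/m .
\end{equation}

Adding \eqref{good} and \eqref{bad}, and using $e^a+b\leq e^{a+b}$ for $a,b\geq0$, we obtain
\[
 \|Z\|_p\leq m\exp(\tau+C_2\sigma_q/m).
\]
The exponent is at most $C(L\sigma_q/m+\e)\leq2C$, with $C=C(\alpha,K)$. The assertion follows, since $e^u-1\leq e^{2C}u$ for $u\in[0,2C]$.
\end{proof}

For the converse we read the increments of $V$ off the fluctuations of the range.

\begin{prop}\label{nec}
Let $X$ be $\alpha$-regular and satisfy \eqref{range} with $L\geq1$ and $0\leq\e\leq1/68$. Then $X\in\V(K,L,\e)$, where $K$ depends only on $\alpha$. For symmetric $X$ the same holds if \eqref{range} is assumed for $2M_n$ instead of $R_n$.
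\end{prop}

\begin{proof}
Since $\|X\|_2\leq\alpha\|X\|_1$, it suffices to check \eqref{A} and \eqref{B} for $p\geq2$. If $e^s\leq8\alpha^2$, both follow from \eqref{markov}. So let $e^s>8\alpha^2$ and $1\leq y\leq p$. Put
\[
 \Delta=\tfrac12\big(V(s+y)-V(s)\big),\qquad k=\lfloor e^s/8\rfloor\geq e^s/16,\qquad R=R_{2k},\qquad m=\E R .
\]
Below, $C$ stands for absolute constants.

\textit{Step 1.} We claim that
\begin{equation}\label{two}
 \PP(R\leq V(s))\geq\tfrac12,\qquad\PP(R\geq V(s)+\Delta)\geq e^{-y-7}.
\end{equation}
The first estimate is a union bound, as $4ke^{-s}\leq1/2$. For the second, the Cauchy--Schwarz inequality gives $\PP(\pm X>0)\geq\|X\|_1^2/(4\|X\|_2^2)>e^{-s}$. So for $s'\geq s$ we have $U_\pm(s')>0$, and consequently $\PP(\pm X\geq U_\pm(s'))\geq e^{-s'}$.

One of the functions $U_\pm$, say $U_+$, increases by at least $\Delta$ between $s$ and $s+y$. With probability at least $1-\exp(-e^{-y}/16)\geq e^{-y}/32$, one of $X_1,\ldots,X_k$ is at least $U_+(s+y)$. Independently, with probability at least $1/32$, one of $X_{k+1},\ldots,X_{2k}$ is at most $-U_-(s)$. This proves \eqref{two}.

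For symmetric $X$ we have $V=2U_+$ and $2M_{2k}\geq R_{2k}$, so \eqref{two} also holds for $R=2M_{2k}$. The rest of the proof uses only \eqref{two} and \eqref{range}.

\textit{Step 2.} Let $w=L\|X\|_p+\e m$, so that $\|R\|_p\leq m+w$. Let $a=\E(R-m)_+=\E(m-R)_+$. We show that
\begin{equation}\label{dev}
 a\leq4w+3\sqrt{wm/p}.
\end{equation}
For $z\geq-1$ and $p\geq2$ we have $(1+z)^p\geq1+pz+p^2z_+^2/4$. If $w\leq m/p$, we take $z=R/m-1$ and get
\[
 \frac{p^2a^2}{4m^2}\leq\Big(1+\frac wm\Big)^p-1\leq\frac{2pw}m .
\]
If $w>m/p$, Markov's inequality gives
\[
 a\leq w+\int_{m+w}^\infty\Big(\frac{m+w}x\Big)^p\dd x=w+\frac{m+w}{p-1}\leq4w .
\]
This proves \eqref{dev}.

By the first part of \eqref{two}, $m-V(s)\leq2a$. Hence
\[
 m\leq V(s)+8w+6\sqrt{wm/2}\leq V(s)+17w+m/2 .
\]
As $\e\leq1/68$, it follows that $m\leq4V(s)+68L\|X\|_p$. With $W=L\|X\|_p+\e V(s)$ we conclude that
\begin{equation}\label{three}
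 w\leq4W,\qquad m\leq4V(s)+68W,\qquad a\leq C\Big(W+\sqrt{WV(s)/p}\,\Big).
\end{equation}

\textit{Step 3.} For $y=1$, the second part of \eqref{two} gives $V(s)+\Delta-m\leq e^8a$. Thus $\Delta\leq(2+e^8)a$, and \eqref{B} follows from \eqref{three}. For general $y$, the same estimate and Markov's inequality give
\[
 V(s)+\Delta\leq e^{8y/p}\|R\|_p\leq\Big(1+\frac{e^8y}p\Big)(m+w).
\]
Therefore $\Delta\leq2a+w+e^8(m+w)y/p$. By \eqref{three} we have $a\leq C(W+V(s)/p)$, and \eqref{A} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{suff} with $L=1$ and $\e=0$ shows that (a) implies (b), also for variables which are not identically distributed. To get (c) from (b), take $T=\{e_i-e_j:\ i,j\leq n\}$, where $e_1,\ldots,e_n$ is the standard basis. Then $Z_T=R_n$ and $\sigma_p(T)\leq2\|X\|_p$. In the symmetric case take $T=\{e_1,\ldots,e_n\}$.

Assume (c) with a constant $L\geq1$. We first prove regularity, following the idea of \cite{LS}. We have $R_{n+1}\geq\max_{i\leq n}|X_i-X_{n+1}|$ and $\E R_{n+1}\leq4\E M_n$. So Jensen's inequality with respect to $X_{n+1}$ yields
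\[
 \|M_n\|_{2p}\leq\|R_{n+1}\|_{2p}\leq4\E M_n+L\|X\|_{2p}\leq4n^{1/p}\|X\|_p+L\|X\|_{2p}.
\]
The resulting bound is immediate if (c) is assumed for $M_n$. Let $x=(2n)^{1/p}\|X\|_p$, so that $\PP(|X|>x)\leq1/(2n)$. Considering the event that exactly one of the $|X_i|$ exceeds $x$, we get $\E M_n^{2p}\geq\frac n2\E|X|^{2p}\1_{\{|X|>x\}}$. Hence
\[
 \|X\|_{2p}\leq x+(2/n)^{1/(2p)}\|M_n\|_{2p}.
\]
Choose $n$ between $2(2L)^{2p}$ and $3(2L)^{2p}$. Then $(2/n)^{1/(2p)}\leq1/(2L)$ and $n^{1/p}\leq12L^2$, and the last two displays give $\|X\|_{2p}\leq96L^2\|X\|_p$.

Now Proposition \ref{nec} with $\e=0$ gives $X\in\V(K,2L,0)\subset\V(2KL)$, with $K$ depending only on $L$. This is (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{trade}]
For $\e\leq1/68$ combine Propositions \ref{nec} and \ref{suff}. For larger $\e$ the assertion follows from \eqref{LS}.
\end{proof}

\section{Heavy tails}\label{sec3}

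In this section constants may depend on the law of $X$. By \eqref{markov}, for any fixed $c_1$ the conditions \eqref{A} and \eqref{B} hold automatically in the range $s\leq c_1p$.

\begin{proof}[Proof of Corollary \ref{logconvex}]
The function $V(s)=2N^{-1}((s-\ln2)_+)$ is convex. The Paley--Zygmund inequality gives $\PP(|X|>\|X\|_u/2)\geq\alpha^{-2u}/4$ for $u\geq1$. Hence $\|X\|_u\leq V(c_1u)$ with $c_1=\ln(8\alpha^2)$. Together with \eqref{markov} and regularity, this shows that for $s\geq c_1$
\[
 V(2s)\leq2e\|X\|_{2s}\leq C\|X\|_{s/c_1}\leq CV(s).
\]
For $s\geq c_1p$ and $y\leq p$, convexity now gives $V(s+y)-V(s)\leq\frac ysV(2s)\leq C\frac ypV(s)$. So \eqref{A} always holds.

By convexity and \eqref{markov} we also have $\|X\|_p\geq V(p)/(2e)\geq pV(1)/(2e)$. Therefore \eqref{B}, with $W=\|X\|_p$, holds for all $p$ with some constant if and only if it holds for $p=1$, that is, if and only if
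\[
 V(s+1)-V(s)\leq C\big(1+\sqrt{V(s)}\,\big),\qquad s\geq0 .
\]
We have $V'(s)\leq V(s+1)-V(s)\leq V'(s+1)$, and $V(s+1)\leq CV(s)$ for large $s$. So the last condition means that $V'/\sqrt V$ is bounded at infinity. This is equivalent to $\liminf_{x\to\infty}\sqrt xN'(x)>0$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weibull}]
Let $\gamma=1/r$, and let $\asymp$ denote equality up to constants depending on $r$. For $s>\ln2$, the value $V(s)$ is $2(s-\ln2)^\gamma$ for the first law and $2\lceil s-\ln2\rceil^\gamma$ for the second. In both cases $\|X\|_p\asymp p^\gamma$, so $X$ is regular. Moreover, for $s\geq2$ and $1\leq y\leq s$,
\[
 V(s)\asymp s^\gamma,\qquad V(s+y)-V(s)\asymp ys^{\gamma-1}.
\]
We only need to consider $s\geq2p$. There \eqref{A} holds, and \eqref{B} holds as soon as
\begin{equation}\label{last}
 ps^{\gamma-2}\leq C(Lp^\gamma+\e s^\gamma).
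\end{equation}

If $\gamma\leq2$, then $ps^{\gamma-2}\leq p^\gamma$, so $X\in\V(K)$ and (b) follows. Let $\gamma>2$ and $\e\in(0,1]$. If $\e s^2\geq p$, the left-hand side of \eqref{last} is at most $\e s^\gamma$. Otherwise it is at most $\e^{1-\gamma/2}p^{\gamma/2}$. Thus $X\in\V(K,\e^{1-\gamma/2},\e)$, with $K$ depending only on $r$. Proposition \ref{suff}, with $\e$ divided by a constant, gives the upper bound on $L$.

Conversely, let $\gamma>2$, and suppose that the inequality of the corollary holds with $0\leq\e\leq1/68$ and some $L\geq1$. Then \eqref{range} holds with $2L$. By Proposition \ref{nec} and \eqref{B} with $p=1$, we get $s^{\gamma-1}\leq C(W+\sqrt{Ws^\gamma})$ for $s\geq2$, where $W=L+\e s^\gamma$. Hence, for some $c_2>0$ depending only on $r$,
\[
 L+\e s^\gamma\geq c_2s^{\gamma-2},\qquad s\geq2 .
\]
For $\e=0$ this is impossible, so (b) fails. For small $\e>0$ we choose $s^2=c_2/(2\e)$ and obtain $L\geq c_3\e^{1-\gamma/2}$, with $c_3>0$ depending only on $r$.
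\end{proof}

\end{document}
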